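\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\CL}{\mathcal L}
\newcommand{\CI}{\mathcal I}
\newcommand{\CE}{\mathcal E}
\newcommand{\BA}{\bm A}
\newcommand{\BD}{\bm D}
\newcommand{\BG}{\bm G}
\newcommand{\BH}{\bm H}
\newcommand{\BJ}{\bm J}
\newcommand{\BK}{\bm K}
\newcommand{\BL}{\bm L}
\newcommand{\BM}{\bm M}
\newcommand{\BP}{\bm P}
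\newcommand{\BR}{\bm R}
\newcommand{\BS}{\bm S}
\newcommand{\BT}{\bm T}
\newcommand{\BZ}{\bm Z}
\newcommand{\BO}{\bm\Omega}
\newcommand{\Bx}{\bm\xi}
\newcommand{\Be}{\bm\eta}
\newcommand{\qi}{\mathrm i}
\newcommand{\qj}{\mathrm j}
\newcommand{\qk}{\mathrm k}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A characterization of quasiconvex quadratic forms by saddle values of null Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quadratic form is polyconvex exactly when it dominates a null Lagrangian. We prove a counterpart for quasiconvexity in all dimensions. A quadratic form on $N\times n$ matrices is quasiconvex exactly when it dominates the saddle value, over $m$ additional rows, of a null Lagrangian with $m$ positive directions in those rows. For $n=3$ this becomes one explicit inequality, the least $m$ is a multiple of four, and it is at most $(N-1)(3N-4)$. In particular a single formula with $m=8$ gives all $3\times3$ quasiconvex quadratic forms, including all extremals and all strongly elliptic elasticity tensors. The forms with $m=0$ are the polyconvex ones, and those with $m=4$ come from the quaternionic Cauchy--Schwarz inequality. The value $m=8$ is already needed for tensors with trigonal symmetry.
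\end{abstract}

\section{Introduction}

Morrey's quasiconvexity \cite{Morrey} is the condition behind lower semicontinuity in the vectorial calculus of variations. For a quadratic form $f\colon\R^{N\times n}\to\R$ it coincides with rank-one convexity \cite{VanHove,Dacorogna}, that is, with the Legendre--Hadamard condition
\begin{equation}\label{1.1}
f(x\otimes y)=x^T\BA(y)x\ge0\qquad\text{for all }x\in\R^N,\ y\in\R^n .
\end{equation}
The symmetric matrix $\BA(y)$ is the acoustic tensor of $f$. In linear elasticity $N=n=3$, and the strict form of \eqref{1.1} is strong ellipticity. By a \emph{null Lagrangian} we always mean a quadratic one: a linear combination of $2\times2$ minors, or equivalently a quadratic form that vanishes on rank-one matrices. The form $f$ is polyconvex in the sense of Ball \cite{Ball} if and only if
\begin{equation}\label{1.2}
f(\Bx)\ge\CN(\Bx)\qquad\text{for all }\Bx\in\R^{N\times n}
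\end{equation}
for some null Lagrangian $\CN$. Terpstra \cite{Terpstra} proved that \eqref{1.1} implies \eqref{1.2} precisely when $\min(N,n)\le2$. Explicit $3\times3$ counterexamples are due to Choi \cite{Choi} and to Choi and Lam \cite{ChoiLam}.

A description of the remaining forms is wanted in the theory of composites, where each quasiconvex form yields a translation bound. The best bounds come from the \emph{Milton extremals}, the quasiconvex forms from which no nonzero convex form can be subtracted without losing quasiconvexity \cite{Milton1,Milton2}. Harutyunyan and Milton \cite{HM} and Harutyunyan and Hovsepyan \cite{HH} gave sufficient conditions for extremality in terms of $\det\BA(y)$. Buckley and \v Sivic \cite{BS} constructed families of extremals. Blekherman, Rai\c t\u a, Shankar and Sinn \cite{BRSS} proved that $3\times3$ Milton extremals are extreme rays, and that their acoustic determinants need not be extremal. Most recently Harutyunyan and Amirkhanyan \cite{HA} showed that quasiconvex orthotropic energies are polyconvex, and found a family of non-polyconvex trigonal extremals. They point out that no analogue of \eqref{1.2} is known for quasiconvexity when $N,n\ge3$.

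Real algebraic geometry supplies tests for a given form. By Artin's theorem \cite{Artin} some multiple of $f(x\otimes y)$ is a sum of squares, and for $N=n=3$ Hilbert's quadratic multiplier for ternary sextics \cite{Hilbert} applies to $\det\BA(y)$; see \cite{CP} for recent work on such multipliers. These identities do not generate quasiconvex forms, because a sum of squares is seldom divisible by a multiplier.

Our objective is to supply the missing analogue of \eqref{1.2}. We add $m$ auxiliary rows to $\Bx$, take a null Lagrangian of the enlarged matrix that satisfies an inertia condition, and eliminate the new rows by passing to the saddle value. In every dimension, the quasiconvex forms are exactly the forms that dominate such a saddle value (Theorem~\ref{Thm:2.1}). For $n=3$ we bound $m$ and carry out the elimination (Theorem~\ref{Thm:3.1}). To state the outcome for $N=3$, write $\xi_1,\xi_2,\xi_3$ for the columns of $\Bx$ and $\BO$ for the standard symplectic $8\times8$ matrix.

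\medskip
\noindent\emph{A quadratic form $f$ on $\R^{3\times3}$ is quasiconvex if and only if there are a null Lagrangian $\CN$, skew-symmetric matrices $\BK_1,\BK_2\in\R^{8\times8}$ and matrices $\BL_1,\BL_2\in\R^{8\times3}$ such that}
\begin{equation}\label{1.3}
f(\Bx)\ge\CN(\Bx)+(\BK_2w+\BL_2\xi_3)\cdot\BO(\BK_1w+\BL_1\xi_3)+w\cdot(\BL_2\xi_1-\BL_1\xi_2)
\end{equation}
\emph{for all $\Bx\in\R^{3\times3}$ and all $w\in\R^8$.}
\medskip

No symmetry, genericity or strict ellipticity is assumed, so every extremal is covered. The number $8$ cannot be lowered, even within the trigonal class (Theorem~\ref{Thm:4.3}). We do not know whether our bound on $m$ is optimal for $N\ge4$, and we give no bound for $n\ge4$.

The bound is proved by writing $\BA(y)$ as the Gram matrix of sections of a positive definite quadratic vector bundle on the real projective plane. The least $m$ turns out to be the least second Chern class of such a bundle. Definite bundles were studied by Knus, Ojanguren and Parimala \cite{KOP}. The description of orthogonal bundles by monads and skew-symmetric matrices is also known \cite{OSS,Donaldson,AB}. What we add is their relation to quasiconvexity, and the construction of a small bundle from an arbitrary acoustic tensor. That construction combines the classical gluing of lattices along discriminant forms with a theorem of Witt \cite{Witt} on real curves. A different use of bundles to produce nonnegative polynomials appears in \cite{Bielawski}.

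Section~\ref{Sec:2} treats arbitrary dimensions and Section~\ref{Sec:3} the case $n=3$. In Section~\ref{Sec:4} we determine the forms with $m=4$ and apply the result to trigonal elasticity. Each theorem is stated in the section where it is proved. Matrices are set in boldface.

\section{A criterion for quasiconvexity in all dimensions}\label{Sec:2}

Let $\CN(\Bx,\Be)$ be a null Lagrangian on $\R^{(N+m)\times n}$, where $\Bx\in\R^{N\times n}$ and $\Be\in\R^{m\times n}$. We call it \emph{admissible} if
\begin{enumerate}
\item[(a)] the quadratic form $\CN(0,\cdot)$ has at most $m$ positive eigenvalues;
\item[(b)] for some $y\in\R^n$, the kernel of this form contains no matrix $v\otimes y$ with $v\neq0$;
\item[(c)] for every $\Bx$, the function $\CN(\Bx,\cdot)$ has a stationary point.
\end{enumerate}
Conditions (b) and (c) are automatic when $\CN(0,\cdot)$ is nondegenerate. By (c) one can choose a stationary point $\Be=\Lambda\Bx$ depending linearly on $\Bx$, and then
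\begin{equation}\label{2.1}
\CN(\Bx,\Be)=\CN^\sharp(\Bx)+\CN(0,\Be-\Lambda\Bx).
\end{equation}
We call the quadratic form $\CN^\sharp$, which is a Schur complement of $\CN$, the \emph{saddle value} of $\CN$.

\begin{theorem}[Saddle value criterion]\label{Thm:2.1}
A quadratic form $f$ on $\R^{N\times n}$ is quasiconvex if and only if there are $m\ge0$ and an admissible null Lagrangian $\CN$ on $\R^{(N+m)\times n}$ with $f\ge\CN^\sharp$.
\end{theorem}

We denote the least such $m$ by $\mu(f)$, with $\mu(f)=\infty$ if there is none. By \eqref{1.2}, $f$ is polyconvex exactly when $\mu(f)=0$.

It is convenient to work with an equivalent notion. Let $W$ be a finite-dimensional real vector space with a nondegenerate symmetric bilinear form $\beta$, and write $\beta[u]=\beta(u,u)$. Let $\BZ(y)\colon\R^N\to W$ and $\BT(y)\colon\R^m\to W$ be linear maps depending linearly on $y$. These data form a \emph{certificate of size $m$} for $f$ if $\beta$ has at most $m$ negative eigenvalues, $\BT(y)$ is injective for some (hence for generic) $y$, and
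\begin{equation}\label{2.2}
\beta[\BZ(y)x+\BT(y)v]=f(x\otimes y)\qquad\text{for all }x,v,y .
\end{equation}
We write $\Phi(\Bx,\Be)$ for the linear map with $\Phi(x\otimes y,v\otimes y)=\BZ(y)x+\BT(y)v$. Then \eqref{2.2} says that $f(\Bx)-\beta[\Phi(\Bx,\Be)]$ is a null Lagrangian. It also shows that the image $T_y$ of $\BT(y)$ is totally isotropic and orthogonal to $\BZ(y)x$. A totally isotropic subspace of dimension $m$ splits off $m$ hyperbolic planes, so
\begin{equation}\label{2.3}
\beta\text{ is positive definite on }T_y^\perp/T_y\text{ whenever }\BT(y)\text{ is injective.}
\end{equation}

\begin{lemma}\label{Lem:2.2}
A form that has a certificate is quasiconvex. The least size of a certificate for $f$ is $\mu(f)$.
\end{lemma}

\begin{proof}
By \eqref{2.3}, $f(x\otimes y)=\beta[\BZ(y)x]\ge0$ for generic $y$, and so for all $y$.

Suppose $f(\Bx)=\CN^\sharp(\Bx)+|G\Bx|^2$ with $\CN$ admissible and $G$ a linear map into $\R^r$. Take $W=\R^r\oplus\big(\R^{m\times n}/\ker\CN(0,\cdot)\big)$ with the form $|\cdot|^2\oplus(-\CN(0,\cdot))$, and $\Phi=(G\Bx,\Be-\Lambda\Bx)$. By \eqref{2.1}, (a) and (b), this is a certificate of size $m$.

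Conversely, take a certificate of least size $m$, and let $W_0$ be the sum of all the $T_y$. We claim that $\beta$ is nondegenerate on $W_0$. Suppose $0\ne u\in W_0\cap W_0^\perp$. If $\BT(y)$ is injective, then $u\in T_y$ by \eqref{2.3}, and so $\BZ(y)x\perp u$. Thus $\Phi$ takes values in $u^\perp$. The space $u^\perp/\R u$ is nondegenerate and has at most $m-1$ negative eigenvalues. For generic $y$ the induced map $\BT(y)$ into it has rank $m-1$. Restricting $v$ to a suitable hyperplane gives a certificate of size $m-1$, which is a contradiction.

Hence $W=W_0\oplus W_0^\perp$. Since $W_0$ contains a totally isotropic subspace of dimension $m$, it has $m$ negative eigenvalues, and $W_0^\perp$ is positive definite. Write $\Phi(\Bx,\Be)=\Phi(0,\Be-\Lambda\Bx)+G\Bx$ with $\Lambda$, $G$ linear and $G\Bx\in W_0^\perp$. The null Lagrangian $\CN=f-\beta[\Phi]$ is then admissible, and $\CN^\sharp(\Bx)=f(\Bx)-\beta[G\Bx]\le f(\Bx)$.
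\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:2.1}]
By the lemma it remains to construct a certificate for a quasiconvex $f$. We do this by linearizing a sum of squares identity. Diagonalize $\BA$ over the field $\R(y)$ and apply Artin's theorem to the diagonal entries. Clearing denominators and keeping the terms of lowest degree, we obtain
\[
h(y)^2f(x\otimes y)=|\BS(y)x|^2,
\]
where $h\ne0$ is a form of degree $d$ and $\BS$ is an $r\times N$ matrix of forms of degree $d+1$. Multiplying $h$ and $\BS$ by $y_1$ if necessary, we assume $d\ge1$.

\medskip\noindent\textbf{The auxiliary variables.}
Let $V$ be the space of $\R^N$-valued homogeneous polynomials of degree $d$ in a new variable $z\in\R^n$. Use the coordinates $v_\alpha=\partial_z^\alpha v/d!\in\R^N$, $|\alpha|=d$, and put $\hat v=h(\partial_z)v/d!$. For the special elements
\begin{equation}\label{2.4}
v=(y\cdot z)^dc,\qquad c\in\R^N,
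\end{equation}
we have $v_\alpha=y^\alpha c$ and $\hat v=h(y)c$. Writing each monomial of $\BS$ as $y^\alpha y_i$, we find a bilinear map $\sigma(v,y)$ that equals $\BS(y)c$ on \eqref{2.4}. So the biquadratic form $g(v,y)=f(\hat v\otimes y)-|\sigma(v,y)|^2$ vanishes on \eqref{2.4}.

We claim that $g$ is a sum of products of bilinear forms with the expressions
\begin{equation}\label{2.5}
y_iv^a_{\gamma+e_j}-y_jv^a_{\gamma+e_i},\qquad |\gamma|=d-1,\quad 1\le a\le N .
\end{equation}
Modulo \eqref{2.5}, the product $v^a_\alpha y_i$ depends only on $a$ and $\lambda=\alpha+e_i$; call it $[a,\lambda]$. Every biquadratic monomial has the form $[a,\lambda][b,\nu]$. Interchanging its two $y$-factors exchanges any chosen unit of $\lambda$ with any chosen unit of $\nu$. Hence its class depends only on the unordered pair $\{a,b\}$ and on $\lambda+\nu$. The substitution \eqref{2.4} turns these classes into the distinct monomials $c_ac_by^{\lambda+\nu}$. This proves the claim.

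Put $\theta=\sum y_i\,dz_i$. Let $U=U_1\oplus U_2$, where $U_1$ consists of the closed $\R^N$-valued $2$-forms in $z$ with homogeneous coefficients of degree $d-1$, and $U_2$ of the constant $\R^N$-valued $1$-forms. Define
\[
\rho(x,v,y)=\big(\theta\wedge dv,\ (x-\hat v)\,\theta\big)\in U .
\]
The expressions \eqref{2.5} are, up to constants, the coefficients of $\theta\wedge dv$. Moreover $f(x\otimes y)-f(\hat v\otimes y)$ is a bilinear expression in $(x-\hat v)\otimes y$ and $(x+\hat v)\otimes y$. Therefore there is a map $\tau$ with values in $U^*$, bilinear in $(x,v)$ and $y$, such that
\begin{equation}\label{2.6}
f(x\otimes y)=|\sigma(v,y)|^2+\langle\rho(x,v,y),\tau(x,v,y)\rangle .
\end{equation}

\medskip\noindent\textbf{The count of negative directions.}
Let $\delta_y\colon U\to U'$ be exterior multiplication by $\theta$, with values in a fixed finite-dimensional space $U'$ of differential forms. Clearly $\delta_y\rho=0$. If $h(y)\ne0$, then $v\mapsto\rho(0,v,y)$ is a bijection of $V$ onto $\ker\delta_y$. To see this, choose linear coordinates with $\theta=dz_1$. A closed $2$-form killed by $dz_1$ equals $dz_1\wedge\chi$, where $\chi$ involves only $dz_2,\dots,dz_n$ and is closed in these variables. So it equals $\theta\wedge dv$ for some $v\in V$, which is unique up to an element \eqref{2.4}. An element of $U_2$ killed by $\theta$ is $b\,\theta$ with $b\in\R^N$. Since $h(y)\neq0$, exactly one choice of $c$ in \eqref{2.4} gives $-\hat v=b$.

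Now let $m=\dim U$ and $W=\R^r\oplus U\oplus U^*$, with $\beta[(s,u,u^*)]=|s|^2+\langle u,u^*\rangle$. This form has $m$ negative eigenvalues. Introduce a further variable $v'\in(U')^*$ and consider
\[
\big(\sigma(v,y),\ \rho(x,v,y),\ \tau(x,v,y)+\delta_y^Tv'\big)\in W .
\]
This vector is bilinear in $(x,v,v')$ and $y$. By \eqref{2.6} and $\delta_y\rho=0$, the value of $\beta$ on it is $f(x\otimes y)$. Fix $y$ with $h(y)\ne0$ and put $x=0$. The resulting linear map of $(v,v')$ has rank
\[
\dim V+\operatorname{rank}\delta_y=\dim\ker\delta_y+\operatorname{rank}\delta_y=m .
\]
Restricting $(v,v')$ to an $m$-dimensional subspace on which this map is injective, we obtain a certificate.
\end{proof}

\section{Forms in three space dimensions}\label{Sec:3}

\subsection{The explicit criterion}

From now on $n=3$. For even $m$, fix a skew-symmetric $m\times m$ matrix $\BO$ with $\BO^2=-\bm I$; any two such matrices are orthogonally equivalent. Given skew-symmetric $\BK_1,\BK_2\in\R^{m\times m}$ and arbitrary $\BL_1,\BL_2\in\R^{m\times N}$, define for $\Bx\in\R^{N\times3}$ and $w\in\R^m$
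\begin{equation}\label{3.1}
\begin{gathered}
p=\BK_1w+\BL_1\xi_3,\qquad q=\BK_2w+\BL_2\xi_3,\\
Q(\Bx,w)=q\cdot\BO p+w\cdot(\BL_2\xi_1-\BL_1\xi_2).
\end{gathered}
\end{equation}
The main result of the paper is the following.

\begin{theorem}[Characterization for $n=3$]\label{Thm:3.1}
Let $f$ be a quadratic form on $\R^{N\times3}$.
\begin{enumerate}
\item[(i)] For even $m$, one has $\mu(f)\le m$ if and only if there are a null Lagrangian $\CN$ on $\R^{N\times 3}$ and a form $Q$ as in \eqref{3.1} such that
\begin{equation}\label{3.2}
f(\Bx)\ge\CN(\Bx)+Q(\Bx,w)\qquad\text{for all }\Bx\in\R^{N\times3},\ w\in\R^m .
\end{equation}
\item[(ii)] If $f$ is quasiconvex, then $\mu(f)$ is divisible by $4$ and $\mu(f)\le(N-1)(3N-4)$.
\end{enumerate}
Consequently $f$ is quasiconvex if and only if \eqref{3.2} can be satisfied with $m=m_N$, the largest multiple of $4$ not exceeding $(N-1)(3N-4)$.
\end{theorem}

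We have $m_2=0$, which recovers Terpstra's theorem for $2\times3$ matrices, and $m_3=8$, which gives \eqref{1.3}. When $\sup_wQ(\Bx,w)$ is finite for all $\Bx$, it is a quadratic form in $\Bx$. The theorem therefore gives the following description of the whole cone.

\begin{corollary}
The quasiconvex quadratic forms on $\R^{N\times3}$ are exactly the sums of a polyconvex form and one finite form $\sup_wQ(\cdot,w)$ with $m=m_N$. Up to a null Lagrangian, every Milton extremal equals such a supremum.
\end{corollary}

We first relate \eqref{3.2} to certificates. A null Lagrangian on $\R^{(N+m)\times3}$, written in terms of the columns $\zeta_k=(\xi_k,\eta_k)$, has the form
\begin{equation}\label{3.3}
\zeta_1\cdot\BJ_3\zeta_2+\zeta_2\cdot\BJ_1\zeta_3+\zeta_3\cdot\BJ_2\zeta_1,\qquad
\BJ_k=-\BJ_k^T=\begin{bmatrix}*&-\BL_k^T\\ \BL_k&\BK_k\end{bmatrix}.
\end{equation}
If $\BK_3=\BO$ and $\BL_3=0$, then \eqref{3.3} is the sum of a null Lagrangian in $\Bx$ and the null Lagrangian
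\begin{equation}\label{3.4}
\begin{aligned}
\CM(\Bx,\Be)&=\eta_1\cdot\BO\eta_2+\eta_2\cdot p-\eta_1\cdot q+w\cdot(\BL_2\xi_1-\BL_1\xi_2)\\
&=Q(\Bx,w)+(\BO\eta_2-q)\cdot(\eta_1+\BO p),\qquad\text{where } w=\eta_3 .
\end{aligned}
\end{equation}

\begin{lemma}\label{Lem:3.3}
If \eqref{3.2} holds, then $f$ has a certificate of size $m$.
\end{lemma}

\begin{proof}
There is a linear map $G$ into $\R^r$, $r=3N+m$, with
\begin{equation}\label{3.5}
f(\Bx)-\CN(\Bx)-Q(\Bx,w)=|G(\Bx,w)|^2 .
\end{equation}
Take $W=\R^r\oplus\R^m\oplus\R^m$ with $\beta[(s,a,b)]=|s|^2-a\cdot b$, and
\[
\Phi=\big(G(\Bx,w),\ \BO\eta_2-q,\ \eta_1+\BO p\big).
\]
Then $f-\beta[\Phi]=\CN+\CM$ is a null Lagrangian, and $\BT(e_1)v=(0,0,v)$ is injective.
\end{proof}

\subsection{Certificates and definite bundles}

Let $\PP^2$ be the projective plane over $\R$ with homogeneous coordinates $y$. An \emph{orthogonal bundle} is an algebraic vector bundle $E$ on $\PP^2$ with a symmetric isomorphism $E\to E^\vee$. Thus its form is nondegenerate at the complex points as well. Such a bundle has $c_1(E)=0$, and the Riemann--Roch theorem gives
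\begin{equation}\label{3.6}
\chi(E)=\operatorname{rank}E-c_2(E),\qquad \chi(E(-1))=\chi(E(-2))=-c_2(E).
\end{equation}
We call $E$ \emph{definite} if its form is positive definite at the real points. It suffices to check this on a dense set of them. We say that $E$ \emph{realizes} $f$ if the pullback of its form under some map $\CO(-1)^N\to E$ is the acoustic tensor $\BA\colon\CO(-1)^N\to\CO(1)^N$.

\begin{lemma}\label{Lem:3.4}
If $f$ has a certificate of size $m$, then $f$ is realized by a definite bundle $E$ with $c_2(E)\le m$.
\end{lemma}

\begin{proof}
Let $\CT\subset W\otimes\CO$ be the saturation of the image of the injective sheaf map $\BT\colon\CO(-1)^m\to W\otimes\CO$. It is reflexive, hence locally free, and it is a totally isotropic subbundle outside a finite set. The sheaf $\CT^\perp/\CT$ is torsion-free, and $\beta$ induces on it a form that is nondegenerate outside that set. Let $E$ be its double dual. The form extends to the bundle $E$. Its determinant has at most finitely many zeros, so it has none. The map $\BZ$ takes values in $\CT^\perp$, so $E$ realizes $f$. By \eqref{2.3}, $E$ is definite.

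The inclusions $\CT^\perp/\CT\subset E$ and $(W\otimes\CO)/\CT^\perp\subset\CT^\vee$ have finite colength, and $\chi(\CO(-1))=0$. Therefore
\[
c_2(E)=-\chi(E(-1))\le\chi(\CT(-1))+\chi(\CT^\vee(-1)).
\]
Use Serre duality together with $\CT\subset W\otimes\CO$ and $\CT^\vee\subset\CO(1)^m$. The first term is at most $h^0(\CT(-1))+h^0(\CT^\vee(-2))=0$. The second is at most $h^0(\CT^\vee(-1))+h^0(\CT(-2))\le m$.
\end{proof}

Apart from the assertion of definiteness, this proof is valid over any field of characteristic zero. For the converse we use the monad theorem; see \cite{Donaldson} and \cite[Ch.~II, \S3 and Lemma~4.1.3]{OSS}.

\medskip\noindent
\emph{A vector bundle $E$ on the complex projective plane that is trivial on some line is the cohomology of a complex}
\[
\CO(-1)^m\longrightarrow\CO^{\,\operatorname{rank}E+2m}\longrightarrow\CO(1)^m,\qquad m=c_2(E)\ge 0,
\]
\emph{whose first map is injective and whose second map is surjective at every point. Every homomorphism between two such bundles lifts uniquely to a homomorphism of the complexes.}

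\begin{lemma}\label{Lem:3.5}
Suppose $f$ is realized by a definite bundle $E$, and let $m=c_2(E)$. Then $f$ has a certificate of size $m$ with the following property: if $f-\beta[\Phi]$ is written as in \eqref{3.3}, every nontrivial real linear combination of $\BK_1,\BK_2,\BK_3$ is invertible. Moreover $4\mid m$, and \eqref{3.2} can be satisfied with this $m$.
\end{lemma}

\begin{proof}
On a real line, $E$ splits over $\R$ as a sum of bundles $\CO(a_i)$ with $\sum a_i=0$. A summand with $a_i>0$ would be isotropic, which definiteness forbids. So $E$ is trivial on the line and the monad theorem applies. By uniqueness of lifts, complex conjugation lifts to a real structure on the complex, and the form of $E$ lifts to a real symmetric isomorphism of the complex with its dual. We obtain a real space $(W,\beta)$ and a totally isotropic subbundle $\BT\colon\CO(-1)^m\cong\CT\subset W\otimes\CO$ with $E=\CT^\perp/\CT$. Looking at one real point, we see that $\beta$ has exactly $m$ negative eigenvalues. Since $H^1(\PP^2,\CO)=0$, the map $\CO(-1)^N\to E$ lifts to a map $\BZ$ into $\CT^\perp$. This is a certificate of size $m$.

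Comparing with \eqref{3.3}, we find
\[
\sum_k(y\times y')_k\ v\cdot\BK_kv'=-2\beta\big(\BT(y)v,\BT(y')v'\big).
\]
Let $y,y'\in\R^3$ be independent, and suppose this expression vanishes for some $v$ and all $v'$. Then the isotropic vector $u=\BT(y)v$ is orthogonal to $T_{y''}$ for every real point $y''$ of the line through $y$ and $y'$. By \eqref{2.3} it lies in all these spaces $T_{y''}$. So $u$ is a global section of $\CT\cong\CO(-1)^m$ on that line, which forces $u=0$ and $v=0$. This proves the invertibility.

It follows that the sum of $m$ copies of the tautological line bundle on $\R\PP^2$ is topologically trivial. Its total Stiefel--Whitney class is $(1+a)^m\in(\mathbb Z/2)[a]/(a^3)$. Hence $m$ and $\binom m2$ are even, that is, $4\mid m$.

Since $\BK_3$ is invertible, a substitution $\Be\mapsto\BG\Be+\BM\Bx$ with $\BG$ invertible gives a certificate with $\BK_3=\BO$ and $\BL_3=0$. Then
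\[
f(\Bx)-\beta[\Phi(\Bx,\Be)]=\CN(\Bx)+\CM(\Bx,\Be).
\]
Given $\Bx$ and $w$, choose $\eta_1=0$, $\eta_2=-\BO q$ and $\eta_3=w$. By \eqref{3.4}, at this point $\CM=Q(\Bx,w)$ and $\partial\CM/\partial\eta_1=0$. The latter equation says that $\Phi(\Bx,\Be)\perp T_{e_1}$. So $\beta[\Phi]\ge0$ by \eqref{2.3}, and \eqref{3.2} follows.
\end{proof}

\subsection{A bundle with small Chern class}

We now construct the bundle for a generic form, and then pass to the limit. We use the following theorem of Witt \cite{Witt}. \emph{If $\Gamma$ is a smooth, geometrically irreducible, projective real curve without real points, then every element of its function field $\R(\Gamma)$ is a sum of two squares.}

\begin{lemma}\label{Lem:3.6}
Assume that $\BA(y)$ is positive definite for all real $y\ne0$, and that $\gamma=\det\BA$ defines a smooth complex curve $\Gamma$ of degree $2N$. Then $f$ is realized by a definite bundle $E$ with $c_2(E)\le(N-1)(3N-4)$.
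\end{lemma}

\begin{proof}
The curve $\Gamma$ has no real points, and its genus is $g=(2N-1)(N-1)$. Equip
\[
F=\CO(-1)^N\oplus\CO(-N)
\]
with the form $B=\BA\oplus\gamma$. It is positive definite at the real points and degenerates only along $\Gamma$. We shall enlarge two copies of $F$ along $\Gamma$ so as to remove the degeneracy.

\medskip\noindent\textbf{The discriminant form.}
Embed $F$ in $F^\vee$ by $B$. The form extends to $F^\vee$ as $B^{-1}$, with a simple pole along $\Gamma$. Since $\Gamma$ is smooth, $\BA$ has corank one at each of its points, and it is locally congruent to the direct sum of an invertible matrix and a local equation of $\Gamma$. Hence $F^\vee/F=\CL_1\oplus\CL_2$, where $\CL_1=\operatorname{coker}\BA$ and $\CL_2=\CO_\Gamma(N)$ are real line bundles on $\Gamma$. The polar part of $B^{-1}$ is a pairing $\langle\cdot,\cdot\rangle$ for which $\CL_1\perp\CL_2$, and it gives isomorphisms
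\begin{equation}\label{3.7}
\CL_1^{\otimes2}\cong\CO_\Gamma(\Gamma)\cong\CL_2^{\otimes2}.
\end{equation}
We have $\chi(\CL_1)=3N$ and $\chi(F)=(N-1)(N-2)/2$.

\medskip\noindent\textbf{An isotropic line bundle.}
Choose nonzero real rational sections $l_1,l_2$ of $\CL_1,\CL_2$. By Witt's theorem,
\[
-\langle l_1,l_1\rangle/\langle l_2,l_2\rangle=\varphi\bar\varphi\qquad\text{for some }\varphi\in\C(\Gamma),
\]
where the bar is the conjugation of $\C(\Gamma)$ over $\R(\Gamma)$. Let $\psi$ be the rational homomorphism from $\CL_1\otimes\C$ to $\CL_2\otimes\C$ with $\psi(l_1)=\varphi l_2$. Its graph is isotropic for the Hermitian extension of $\langle\cdot,\cdot\rangle$.

Under \eqref{3.7} we have $\psi\bar\psi=-1$. Since conjugation has no fixed point on $\Gamma(\C)$, it follows that $\operatorname{div}\psi=D-\bar D$ for some divisor $D$. Adding to $D$ an integer multiple of a pair of conjugate points, we arrange that $\deg D\in\{g,g+1\}$. By the Riemann--Roch theorem, $D+\operatorname{div}u$ is effective for some $u\in\C(\Gamma)^*$. Replace $\psi$ by $\psi u/\bar u$. The graph remains isotropic, and now $\psi$ has at most $g+1$ poles. So the graph defines an isotropic complex line subbundle $\CI\subset(\CL_1\oplus\CL_2)\otimes\C$ whose Euler characteristic over $\C$ satisfies
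\begin{equation}\label{3.8}
\chi(\CI)\ge3N-g-1 .
\end{equation}

\medskip\noindent\textbf{Gluing.}
Regard $F^\vee\otimes\C$ as the real bundle $F^\vee\oplus F^\vee$. Its form $B^{-1}\oplus B^{-1}$ is the real part of the Hermitian extension of $B^{-1}$. In the same way $\CI$ becomes a totally isotropic real subbundle of rank two in $(\CL_1\oplus\CL_2)^{\oplus2}$. Let $E\subset F^\vee\oplus F^\vee$ be its preimage, so that
\[
0\longrightarrow F\oplus F\longrightarrow E\longrightarrow\CI\longrightarrow0 .
\]
The sheaf $E$ is locally free, being the kernel of a surjection from a bundle on $\PP^2$ onto a bundle on $\Gamma$. The form has no pole on $E$ because $\CI$ is isotropic. Since $c_1(E)=2(-2N)+2\deg\Gamma=0$, the determinant of this form is a constant, which is nonzero because the form is nondegenerate off $\Gamma$. So $E$ is an orthogonal bundle. It agrees with $F\oplus F$ at the real points, hence is definite, and it realizes $f$ through $\CO(-1)^N\subset F$. Finally, by \eqref{3.6} and \eqref{3.8},
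\begin{align*}
c_2(E)&=2(N+1)-2\chi(F)-2\chi(\CI)\\
&\le2(N+1)-(N-1)(N-2)-6N+2g+2=(N-1)(3N-4).\qedhere
\end{align*}
\end{proof}

Extremals never satisfy the hypotheses of Lemma~\ref{Lem:3.6}, and the matrices in \eqref{3.2} may diverge along an approximating sequence. The next lemma deals with this.

\begin{lemma}\label{Lem:3.7}
Let $m$ be even. If $f$ is a limit of forms for which \eqref{3.2} can be satisfied with this $m$, then $f$ is realized by a definite bundle with $c_2\le m$.
\end{lemma}

\begin{proof}
The forms for which \eqref{3.2} can be satisfied constitute the projection of the real algebraic set of solutions $(f,\CN,\BK_k,\BL_k,G)$ of \eqref{3.5}. Apply the curve selection lemma, lift the curve semialgebraically, and expand in Puiseux series \cite{BCR}. After a reparametrization we get a solution of \eqref{3.5} over $\KK=\R((t))$, in which the form $f_t$ has coefficients in $\R[[t]]$ and $f_0=f$.

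The proofs of Lemmas~\ref{Lem:3.3} and \ref{Lem:3.4}, carried out over $\KK$, give an orthogonal bundle $E_\KK$ on $\PP^2_\KK$ that realizes $f_t$ and has $c_2\le m$. Here $W$ is the orthogonal sum of $r$ squares and $m$ hyperbolic planes. By Witt cancellation, we may identify the generic fibre of $E_\KK$ with $\KK(\PP^2)^r$ carrying the sum of squares form.

Consider the regular three-dimensional scheme $X=\PP^2_{\R[[t]]}$. Its local ring $\mathfrak o$ at the generic point of the fibre $t=0$ is a discrete valuation ring, with fraction field $\KK(\PP^2)$ and residue field $\R(\PP^2)$. In the residue field a nontrivial sum of squares cannot vanish. Hence a vector of $\KK(\PP^2)^r$ lies in $\mathfrak o^r$ as soon as the sum of the squares of its entries lies in $\mathfrak o$. This applies to the images of the $N$ local generators of $\CO(-1)^N$, for which these sums are $f_t(e_a\otimes y)/y_3^2$.

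Let $\CE$ be the reflexive sheaf on $X$ that restricts to $E_\KK$ on $\PP^2_\KK$ and has the stalk $\mathfrak o^r$ at the generic point of $t=0$. At every point of codimension one, the form is regular and nondegenerate on $\CE$, and the map from $\CO(-1)^N$ is regular. By reflexivity we obtain an isomorphism $\CE\to\CE^\vee$ and a map $\CO(-1)^N\to\CE$ on all of $X$.

A reflexive sheaf on $X$ is flat over $\R[[t]]$. It is locally free outside finitely many closed points, at which it has depth at least two. So $\CE_0=\CE/t\CE$ is a torsion-free sheaf on $\PP^2$ whose form is nondegenerate outside a finite set. Its double dual $E$ is an orthogonal bundle that realizes $f$. It is definite because its form is generically a sum of squares. By flatness,
\[
c_2(E)=-\chi(E(-1))\le-\chi(\CE_0(-1))=-\chi(E_\KK(-1))\le m .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:3.1}]
By Lemmas~\ref{Lem:2.2}, \ref{Lem:3.4} and \ref{Lem:3.5},
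\begin{equation}\label{3.9}
\mu(f)=\min\{c_2(E)\ :\ E\text{ is a definite bundle realizing }f\}.
\end{equation}
If this number is finite, Lemma~\ref{Lem:3.5} shows that it is divisible by $4$ and that \eqref{3.2} can be satisfied with $m=\mu(f)$. Adding zero blocks to $\BK_k$ and $\BL_k$ gives every larger even $m$. Together with Lemma~\ref{Lem:3.3} this proves (i).

The forms in Lemma~\ref{Lem:3.6} are dense in the quasiconvex cone. Indeed, the first hypothesis there describes the interior of the cone. The second is a Zariski open condition. It holds generically by Bertini's theorem, because the hypersurface of singular symmetric matrices is smooth outside a set of codimension three in the space of symmetric matrices. For these forms $\mu\le m_N$, so they satisfy \eqref{3.2} with $m=m_N$. Lemma~\ref{Lem:3.7} and \eqref{3.9} now give $\mu(f)\le m_N$ for every quasiconvex $f$.
\end{proof}

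\section{Quaternionic forms and trigonal symmetry}\label{Sec:4}

For $N=n=3$, Theorem~\ref{Thm:3.1} leaves only the values $\mu=0,4,8$. In this language, \cite[Theorem~3.1]{HA} says that $\mu=0$ for all quasiconvex orthotropic energies. We show that all three values occur in the trigonal class.

\subsection{The forms with $\mu\le4$}

Let $\HH=\R^4$ be the quaternions, with units $\qi,\qj,\qk$. For $a,b\in\HH^2$ and $y\in\R^3$ put
\[
\Delta(a,b)=|a|^2|b|^2-|\bar b_1a_1+\bar b_2a_2|^2,\qquad b(y)=(y_1-\qj y_3,\ y_2-\qi y_3).
\]
The inequality $\Delta\ge0$ is the Cauchy--Schwarz inequality in $\HH^2$. The positive map associated with $\Delta$ is that of Robertson \cite{Robertson}; see \cite{AMH} for its relation to Lorentz cones.

\begin{theorem}\label{Thm:4.1}
A quadratic form $f$ on $\R^{N\times3}$ has $\mu(f)\le4$ if and only if
\begin{equation}\label{4.1}
f(x\otimes y)=g(x\otimes y)+\Delta\big(\BP x,\,b(\BR y)\big)
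\end{equation}
for a convex quadratic form $g$, a real linear map $\BP\colon\R^N\to\HH^2$ and some $\BR\in GL_3(\R)$.
\end{theorem}

\begin{proof}
Let $\BK_1,\BK_2,\BO$ be left multiplication by $\qi,-\qj,\qk$. Write $a=(\BL_1x,\BL_2x)$ and $b=b(y)$. Then \eqref{3.1} becomes
\[
Q(x\otimes y,w)=-|w|^2+w\cdot(b_1a_2-b_2a_1)+y_3^2\,a_2\cdot(\qk a_1).
\]
Since $\bar b_1b_2-2\qk y_3^2=b_2\bar b_1$, we get
\begin{equation}\label{4.2}
4\max_wQ(x\otimes y,w)=|b_1|^2|a_2|^2+|b_2|^2|a_1|^2-2a_2\cdot(b_2\bar b_1a_1)=\Delta(a,b).
\end{equation}
Invertible linear changes of $y$ transform certificates into certificates, so they preserve $\mu$. Hence \eqref{4.1} implies $\mu(f)\le4$.

Conversely, if $\mu(f)=0$, take $\BP=0$. If $\mu(f)=4$, take the certificate of size $4$ given by \eqref{3.9} and Lemma~\ref{Lem:3.5}. The Pfaffian is a quadratic form of signature $(3,3)$ on the skew-symmetric $4\times4$ matrices, and it is definite on the three-dimensional span of $\BK_1,\BK_2,\BK_3$. Under congruence, $SL_4(\R)$ acts as the identity component of $SO(3,3)$, and a reflection changes the sign of the Pfaffian. So all definite three-dimensional subspaces are congruent, and we may assume that the span consists of the left multiplications by imaginary quaternions.

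A linear change of $y$ acts on the basis $(\BK_1,\BK_2,\BK_3)$ through its cofactor matrix, which can be any matrix with positive determinant. We may therefore assume $(\BK_1,\BK_2,\BK_3)=(\qi,\pm\qj,\qk)$. The last step of the proof of Lemma~\ref{Lem:3.5}, with $\BG=\bm I$, gives \eqref{3.2} for these matrices. The plus sign would make $Q(0,w)=|w|^2$, contradicting \eqref{3.2}. So the sign is minus, and \eqref{4.1} follows from \eqref{4.2}.
\end{proof}

The next condition is easy to check on examples.

\begin{proposition}\label{Pro:4.2}
Let $f$ be quasiconvex on $\R^{3\times3}$. If $(\tr\BA)^2=2\tr(\BA^2)$ identically, and $\BA(y)\ne0$ for all $y\in\C^3\setminus\{0\}$, then $\mu(f)\le4$.
\end{proposition}

\begin{proof}
Put $h=A_{12}+\qi A_{13}-\qj A_{23}+\frac{\qk}2(A_{33}-A_{11}-A_{22})$, acting on $\HH$ by left multiplication. Consider the real symmetric $8\times8$ matrices
\[
\BH=\begin{bmatrix}A_{11}&h\\ \bar h&A_{22}\end{bmatrix},\qquad
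\BH'=\begin{bmatrix}A_{22}&-h\\ -\bar h&A_{11}\end{bmatrix}.
\]
Expanding, we find
\[
b(x)\cdot\BH b(x)=x^T\BA x,\qquad 4(A_{11}A_{22}-h\bar h)=(\tr\BA)^2-2\tr(\BA^2)=0 .
\]
So $\BH\BH'=0$, and both matrices are positive semidefinite for real $y$. Both have rank $4$ at every complex $y\neq0$. This is clear if $A_{11}$ or $A_{22}$ is nonzero. Otherwise $h$ is a nonzero singular element of $\HH\otimes\C\cong\C^{2\times2}$, and multiplication by $h$ or $\bar h$ has rank $2$.

Thus $E=\CO(-1)^8/\ker\BH$ and $E'=\CO(-1)^8/\ker\BH'$ are definite bundles of rank $4$, the bundle $E$ realizes $f$, and $\ker\BH\cong E'(-2)$. By \eqref{3.6},
\[
0=\chi(\CO(-1)^8)=\chi(E)+\chi(E'(-2))=4-c_2(E)-c_2(E').
\]
Definite bundles have $c_2\ge0$ by the monad theorem, so $c_2(E)\le4$.
\end{proof}

For example, the Choi--Lam extremal \cite{ChoiLam} has $A_{ii}=y_i^2+y_{i+1}^2$, with indices modulo $3$, and $A_{ij}=-y_iy_j$ for $i\ne j$. Then $\tr\BA=2|y|^2$ and $\tr(\BA^2)=2|y|^4$. So it has $\mu=4$ and is a restriction of the quaternionic Cauchy--Schwarz form.

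\subsection{Trigonal tensors that need eight auxiliary rows}

The trigonal energies of \cite[Section~4]{HA} form a six-dimensional space of quadratic forms in the strain $\bm\varepsilon=\frac12(\Bx+\Bx^T)$. They are invariant under the rotation by $2\pi/3$ about $e_3$. Let $f_k$, $k>0$, be the energy with Voigt constants
\[
(C_{11},C_{12},C_{13},C_{33},C_{44},C_{14})=\big(4,\ 3,\ -\tfrac{16}9k^2,\ 0,\ k^2,\ \tfrac23k\big).
\]
By \cite[Theorem~4.4]{HA}, $f_k$ is quasiconvex and not polyconvex, and its acoustic determinant has exactly ten real projective zeros.

\begin{theorem}[Sharpness]\label{Thm:4.3}
One has $\mu(f_k)=4$ for all $k>0$. Every neighbourhood of $f_1$ contains a four-parameter family of trigonal Milton extremals with $\mu=8$. In particular the number $8$ in \eqref{1.3} is optimal.
\end{theorem}

\begin{proof}
\noindent\textbf{The forms $f_k$.}
Rescaling $x_3$ and $y_3$ reduces the first claim to $k=1$. The acoustic tensor of $f_1$ is
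\[
\BA=\begin{bmatrix}
4y_1^2+\frac12y_2^2+y_3^2+\frac43y_2y_3&\frac72y_1y_2+\frac43y_1y_3&\frac43y_1y_2-\frac79y_1y_3\\[1mm]
\frac72y_1y_2+\frac43y_1y_3&\frac12y_1^2+4y_2^2+y_3^2-\frac43y_2y_3&\frac23(y_1^2-y_2^2)-\frac79y_2y_3\\[1mm]
\frac43y_1y_2-\frac79y_1y_3&\frac23(y_1^2-y_2^2)-\frac79y_2y_3&y_1^2+y_2^2
\end{bmatrix}.
\]
Let $\BD=\operatorname{diag}(1,1,3/\sqrt2)$. The matrix $\BD\BA\BD$ has trace $9(y_1^2+y_2^2)+2y_3^2$, and the trace of its square is half the square of this expression. The forms $A_{33}$, $A_{11}+A_{22}$ and $A_{12}$ have no common complex zero other than $y=0$. Since an invertible change of $x$ preserves $\mu$, Proposition~\ref{Pro:4.2} gives $\mu(f_1)\le4$. As $f_1$ is not polyconvex, $\mu(f_1)=4$.

\medskip\noindent\textbf{The zeros of $f_1$.}
Call a zero of $f(x\otimes y)$ on $\R\PP^2\times\R\PP^2$ \emph{nondegenerate} if the Hessian there is positive definite in affine charts. For $y=(\cos\phi,\sin\phi,r)$ and $s=\sin3\phi$, the computation in \cite{HA} gives $\det\BA=\frac2{243}\Psi(r,s)$, where
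\begin{align*}
\Psi(r,s)&=189s^2+(224r^3-432r)s+48r^4+72r^2+27\\
&=189\Big(s-\frac{8r(27-14r^2)}{189}\Big)^2+\frac{(63-16r^2)(28r^2-9)^2}{189}.
\end{align*}
Six of the ten zeros have $r^2=9/28$ and $|s|<1$. They are nondegenerate minima by the second formula. Three have $(r,s)=(3,-1)$. They are nondegenerate because $\Psi(r,-1)=8(r-3)^2(6r^2+8r+3)$ and $\partial_s\Psi(3,-1)>0$. At the last zero, $y=e_3$, the quadratic part of $\det\BA$ is a positive multiple of $y_1^2+y_2^2$.

At each of these points $\BA$ has corank one, since otherwise two of its eigenvalues would vanish to second order and $\det\BA$ to fourth order. So the least eigenvalue of $\BA$ is locally comparable to $\det\BA$. Hence $f_1$ has exactly ten zeros, all nondegenerate. Substitution in $\BA(y)x=0$ shows that they are the orbits of
\begin{equation}\label{4.3}
(e_3,e_3),\qquad\big((0,1,3),(0,1,3)\big),\qquad\big((-2\sqrt3,4,3),(2\sqrt3,4,3)\big)
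\end{equation}
under the rotation and the exchange of $x$ and $y$. These orbits have $1$, $3$ and $6$ elements.

The nine matrices $x\otimes y$ from the last two orbits span $\R^{3\times3}$. Their span is closed under transposition, so we may treat the skew and symmetric parts separately. The skew parts correspond to the three rotations of $(0,3,-4)$, which are independent. Identify a symmetric matrix with the vector
\[
\big(\varepsilon_{11}+\varepsilon_{22},\ \varepsilon_{33};\ \ \varepsilon_{11}-\varepsilon_{22}-2\qi\varepsilon_{12},\ 2\varepsilon_{13}+2\qi\varepsilon_{23}\big)\in\R^2\oplus\C^2 .
\]
The rotation fixes $\R^2$ and multiplies $\C^2$ by $e^{2\pi\qi/3}$. The last two points of \eqref{4.3} give $(1,9;-1,6\qi)$ and $(4,9;-28,24\qi)$. Their components form a basis of $\R^2$ and a complex basis of $\C^2$, so their orbits span the symmetric matrices.

\medskip\noindent\textbf{Removing one zero.}
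Let $f$ be a trigonal energy close to $f_1$. The function $f(x\otimes y)/(|x|^2|y|^2)$ has a unique, nondegenerate minimum in a small neighbourhood of each of the ten zeros, and it is positive outside these neighbourhoods. By symmetry the minimum values are constant on the three orbits. Call them $\lambda_1(f),\lambda_2(f),\lambda_3(f)$. They are smooth functions, and their differentials at $f_1$ are positive multiples of the evaluations at \eqref{4.3}.

These evaluations are linearly independent. Indeed, every quadratic form in $(\varepsilon_{11}+\varepsilon_{22},\varepsilon_{33})$ is trigonal, and the three points give the pairwise non-proportional vectors $(0,1)$, $(1,9)$, $(4,9)$. By the implicit function theorem, the conditions
\[
\lambda_1(f)>0,\qquad\lambda_2(f)=\lambda_3(f)=0
\]
define a four-dimensional manifold with $f_1$ in its closure. Each member $f$ close to $f_1$ is quasiconvex and has exactly nine zeros, all nondegenerate, which still span $\R^{3\times3}$. A convex form that can be subtracted from $f$ vanishes at these zeros, so it is zero. Thus $f$ is a Milton extremal.

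\medskip\noindent\textbf{A parity obstruction.}
Suppose such an $f$ had $\mu(f)\le4$. Then \eqref{4.1} holds with $g=0$. The map $\BP$ is injective because $f$ has finitely many zeros. So $x\mapsto(\BP x)\HH$ and $y\mapsto b(\BR y)\HH$ are smooth maps from $\R\PP^2$ to the quaternionic projective line, which is the sphere $S^4$. On unit vectors, $f(x\otimes y)$ is comparable to the squared distance between the two images.

The zeros of $f$ are therefore the points where the product map $\R\PP^2\times\R\PP^2\to S^4\times S^4$ meets the diagonal, and nondegeneracy means that it does so transversally. Every map $\R\PP^2\to S^4$ is homotopic to a constant, so the number of these points is even. This contradicts the fact that $f$ has nine zeros. Hence $\mu(f)>4$, and Theorem~\ref{Thm:3.1} gives $\mu(f)=8$.
\end{proof}

\end{document}
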